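\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ang}[1]{\left\langle{#1}\right\rangle}
\newcommand{\compl}{{\mathsf{c}}}

\begin{document}

\title[Large-time behavior of Stefan-type problems]{Large-time behavior of one-phase Stefan-type problems in periodic media by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Po\v{z}\'ar and Vu showed that, in dimensions $n\geq 3$, the rescaled solution of the exterior one-phase Stefan problem with periodic anisotropic diffusion and periodic latent heat converges, together with its free boundary, to the self-similar solution of a homogenized Hele-Shaw problem with a point source. We give a short proof of this theorem. The solution is compared, by the linear maximum principle, with explicit barriers built from the capacitary potential of the source and a quadratic polynomial with periodic coefficients. No limit is taken in a nonlinear problem.
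\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of a one-phase Stefan-type problem in a periodic medium in dimension $n\geq3$. Its aim is a simpler proof of the main theorem of Po\v{z}\'ar and Vu \cite[Theorem~1.1]{PV2}.

Let $K\subset\Rn$ be compact, with $0\in\operatorname{int}K$ and $\partial K\in C^{1,1}$. The temperature $v\geq 0$ of the water that forms when ice is melted by the source $K$ satisfies
\begin{equation}\label{Stefan}
\left\{
\begin{aligned}
v_t-D_i(a_{ij}D_jv)&=0 &&\text{in }\{v>0\}\setminus K,\\
v&=1 &&\text{on }K,\\
v_t&=g\,a_{ij}D_ivD_jv &&\text{on }\partial\{v>0\},\\
v(\cdot,0)&=v_0 &&\text{on }\Rn.
\end{aligned}
\right.
\end{equation}
Repeated indices are summed. The symmetric matrix $A=(a_{ij})$ and the function $g$ are Lipschitz and $\mathbb{Z}^n$-periodic, and
\begin{equation}\label{media}
\alpha|\xi|^2\leq a_{ij}(x)\xi_i\xi_j\leq\beta|\xi|^2,\qquad m\leq g(x)\leq M\qquad(x,\xi\in\Rn)
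\end{equation}
with positive constants $\alpha,\beta,m,M$. We write $\ell=1/g$ for the latent heat and $L$ for its mean over a period. The initial datum $v_0$ is continuous, nonnegative, compactly supported and equal to $1$ on $K$. We call it \emph{regular} if, with $\Omega_0=\{v_0>0\}$,
\begin{equation}\label{regular}
v_0\in C^2(\overline{\Omega_0\setminus K}),\qquad |Dv_0|\neq0\text{ on }\partial\Omega_0.
\end{equation}

Since the free boundary can become singular, \eqref{Stefan} is understood in a generalized sense. One approach, due to Duvaut \cite{Du} and Friedman and Kinderlehrer \cite{FK}, is to solve an obstacle problem for $u=\int_0^tv\,ds$. Another is the theory of viscosity solutions of Kim \cite{K}. Kim and Mellet \cite{KM} proved that the two agree.

For constant coefficients, the large-time behavior was described by Matano \cite{Ma} and by Quir\'os and V\'azquez \cite{QV}. Homogenization on bounded time intervals was treated by Rodrigues \cite{R} and in \cite{KM}. The two effects were combined by Po\v{z}\'ar \cite{P} for the Hele-Shaw problem, and by Po\v{z}\'ar and Vu for the Stefan problem, first with $A=I$ in \cite{PV1} and then with periodic $A$ in \cite{PV2}. These works use the rescaling
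\[
v^\lambda(x,t):=\lambda^{\frac{n-2}{n}}v(\lambda^{\frac1n}x,\lambda t),\qquad\lambda>0.
\]
The limit problem is
\begin{equation}\label{HS}
\left\{
\begin{aligned}
-q_{ij}D_{ij}V&=C_*\delta_0 &&\text{in }\{V>0\},\\
V_t&=L^{-1}q_{ij}D_iVD_jV &&\text{on }\partial\{V>0\},\\
V(\cdot,0)&=0,
\end{aligned}
\right.
\end{equation}
whose self-similar solution is supported on growing ellipsoids; see \eqref{V}.

The proof in \cite{PV2} passes to the limit twice. The rescaled obstacle problems are handled by $\Gamma$-convergence and by uniqueness for a singular limit obstacle problem. The singularity is identified using gradient bounds and asymptotics for the Green function, heat kernel bounds and a near-field limit. The temperatures and free boundaries are then handled by half-relaxed limits, a weak monotonicity in time and the parabolic Harnack inequality.

We replace these arguments by direct comparisons. Let $\cL=D_i(a_{ij}D_j\,\cdot\,)$, let $P$ be the capacitary potential of $K$, and let $h$ be a solution of $\cL h=\ell$ of quadratic growth. At a fixed large time, $u(\cdot,t)$ is close to $tP+h$ minus a constant on the expected ellipsoid. This locates the free boundary (Theorem~\ref{th:shape}). Once the free boundary is located, $v$ solves a linear equation in a known region of diameter about $t^{1/n}$. It therefore relaxes to equilibrium in a time of order $t^{2/n}\ll t$ (Theorem~\ref{th:temp}). Together these two facts give the following result.

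\begin{theorem}[cf. {\cite[Theorem~1.1]{PV2}}]\label{th:main}
Let $v$ be a viscosity solution of \eqref{Stefan}. Let $Q=(q_{ij})$ be the homogenized matrix of $A$, which is symmetric and positive definite, let $C_*$ be the capacity of $K$ with respect to $\cL$, and let $V$ be the self-similar solution of \eqref{HS}. Then, as $\lambda\to\infty$,
\[
v^\lambda\to V\quad\text{locally uniformly in }(\Rn\setminus\{0\})\times[0,\infty).
\]
Moreover, for all $0\leq t_1\leq t_2<\infty$, the Hausdorff distance between the parts of $\partial\{v^\lambda>0\}$ and $\partial\{V>0\}$ in $\{t_1\leq t\leq t_2\}$ tends to zero.
\end{theorem}

The constant $C_*$ does not depend on $g$ or $v_0$. The statement in \cite{PV2} says that it depends on the diffusion only through $Q$. This has to be read as a dependence on $A$; see Remark~\ref{rem:constant}.

The only facts about \eqref{Stefan} that we quote are the well-posedness results in Section~\ref{sec:solutions}, which are also the starting point of \cite{PV2}. The other inputs are classical facts about linear equations, listed in Section~\ref{sec:linear}. No homogenization theorem is quoted.

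Several ideas are borrowed. The comparison with ``potential plus quadratic minus constant'' adapts the proof of the shape theorem for the divisible sandpile by Levine and Peres \cite[Theorem~1.3]{LP}. Its last step is a form of Caffarelli's nondegeneracy argument \cite{C}; for divergence form operators see \cite{BH}, and for the homogenization of the obstacle problem see \cite{AK}. The correctors are those of \cite{BLP}, and correcting test functions is a standard device, see \cite{BLP,E}. Solutions that are polynomials with periodic coefficients appear in \cite{AL}. Truncated potentials and functions of quadratic growth also serve as barriers in \cite{QV,KM,PV2}.

\subsection*{The structure of the paper}
Section~\ref{sec:prelim} collects the quoted results and constructs $h$ and $P$. In Section~\ref{sec:shape} we find the asymptotic shape of the support of $u$. In Section~\ref{sec:conv} we estimate the temperature and prove Theorem~\ref{th:main}.

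\subsection*{Notation}
For $w\geq0$ we set $\Omega_t(w)=\{x:w(x,t)>0\}$ and $\Gamma(w)=\partial\{w>0\}$, the boundary being taken in $\Rn\times[0,\infty)$. The mean of a periodic function is $\ang{\cdot}$, the indicator of a set $S$ is $\one_S$, and $s_+=\max(s,0)$. We write
\[
\cL^0=q_{ij}D_{ij},\qquad \rho(x)=(Q^{-1}x\cdot x)^{1/2},\qquad E_r=\{\rho<r\}.
\]
The positive constants $c,C$ may change from line to line and never depend on $x$, $t$ or $\lambda$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear equations}\label{sec:linear}
We use the following classical facts.
\begin{enumerate}[label=(L\arabic*)]
\item \emph{Maximum principle.} A weak subsolution of $-\cL$ in a bounded open set, continuous on the closure, attains its maximum on the boundary. The same holds for $\partial_t-\cL$ in a cylinder over such a set, with the parabolic boundary. No regularity of the set is needed.
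\item\label{cell} If $F$ is bounded and periodic with $\ang{F}=0$, then $\cL\zeta=F$ has a periodic solution. Since $A$ is Lipschitz, $\zeta\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and so $\zeta\in C^1$ \cite[Chapters~8 and~9]{GT}.
\item\label{DGN} Bounded solutions of a uniformly elliptic equation in divergence form satisfy interior H\"older estimates that depend on the coefficients only through the ellipticity constants \cite[Theorem~8.24]{GT}.
\item\label{Green} The fundamental solution $G$ of $-\cL$ satisfies $c|x-y|^{2-n}\leq G(x,y)\leq C|x-y|^{2-n}$. If $F$ is bounded with compact support, then $w=\int G(\cdot,y)F(y)\,dy$ is a continuous weak solution of $-\cL w=F$ \cite{LSW}.
\end{enumerate}

\subsection{Notion of solutions}\label{sec:solutions}
We refer to \cite{K,KM} for the definition of viscosity solutions, which we use only through the next two theorems. A summary of this theory in the present setting is given in \cite[Section~2.1]{PV2}. Let $f=v_0$ in $\Omega_0$ and $f=-\ell$ elsewhere.

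\begin{theorem}[cf. \cite{FK}, {\cite[Theorem~3.1, Lemma~3.6]{KM}}]\label{th:wp}
Let $v_0$ be regular. There is a unique continuous $u\geq0$ on $\Rn\times[0,\infty)$, with $u(\cdot,0)=0$ and $u=t$ on $K$, that has the following properties. For all finite $T$ and $p$, its support in $\{t\leq T\}$ is bounded, $u\in L^\infty(0,T;W^{2,p}(K^\compl))$, $0\leq u_t\in L^\infty(K^\compl\times(0,T))$, and
\begin{equation}\label{obstacle}
u_t-\cL u\geq f,\qquad u\,(u_t-\cL u-f)=0\qquad\text{a.e. in }K^\compl\times(0,\infty).
\end{equation}
Moreover, $u=\int_0^tv\,ds$, where $v$ is a viscosity solution of \eqref{Stefan} which, for $t>0$, vanishes on $\{u=0\}$ and is a continuous solution of $v_t=\cL v$ in $\{u>0\}\setminus K$.
\end{theorem}

\begin{theorem}[Comparison for strictly separated data, cf. \cite{K,KM}]\label{th:comparison}
Let $v^1,v^2$ be viscosity solutions of \eqref{Stefan} with constant values $0<\theta_1<\theta_2$ on $K$ in place of $1$. Suppose that their initial data are continuous and compactly supported, and that $v^1_0<v^2_0$ on $\supp v^1_0$. Then $v^1\leq v^2$.
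\end{theorem}

Until Step~2 of the proof of Theorem~\ref{th:main}, the datum $v_0$ is regular and $u,v$ are as in Theorem~\ref{th:wp}. The sets $\Omega_t(u)$ are open, bounded and nondecreasing in $t$.

Almost everywhere on $\{u=0\}$ we have $u_t=\cL u=0$, hence $f\leq0$, and hence $f=-\ell$. Thus \eqref{obstacle} gives
\begin{equation}\label{eq-u}
u_t-\cL u=f_0-\ell\,\one_{\{u>0\}}\qquad\text{a.e. in }K^\compl\times(0,\infty),
\end{equation}
where $f_0:=f+\ell=(v_0+\ell)\one_{\Omega_0}$ is nonnegative and bounded, with compact support.

\subsection{Construction of barriers from the correctors}
Put $B_k\zeta=a_{kj}D_j\zeta+D_j(a_{jk}\zeta)$. For smooth $\phi$ the product rule reads
\begin{equation}\label{product}
\cL(\zeta\phi)=(\cL\zeta)\phi+(B_k\zeta)D_k\phi+\zeta a_{kl}D_{kl}\phi.
\end{equation}
By \ref{cell} there are periodic $C^1$ functions $\chi_l$ and $\chi_{kl}$ with
\[
\cL\chi_l=-D_ja_{jl},\qquad \cL\chi_{kl}=q_{kl}-a_{kl}-B_k\chi_l,\qquad q_{kl}:=\ang{a_{kl}+B_k\chi_l}.
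\]
This defines the homogenized matrix $Q$. Testing the first equation with $\chi_k$ gives $q_{kl}=\ang{A(e_l+D\chi_l)\cdot(e_k+D\chi_k)}$, so $Q$ is symmetric and $Q\geq\alpha I$.

For smooth $\phi$ let
\[
\cT\phi:=\phi+\chi_lD_l\phi+\chi_{kl}D_{kl}\phi.
\]
Apply \eqref{product} to each term. The coefficient of $D_l\phi$ in $\cL\cT\phi$ is $D_ja_{jl}+\cL\chi_l=0$, and that of $D_{kl}\phi$ is $a_{kl}+B_k\chi_l+\cL\chi_{kl}=q_{kl}$. The other coefficients are bounded. Hence
\begin{equation}\label{two-scale}
|\cL\cT\phi-\cL^0\phi|\leq C\bigl(|D^3\phi|+|D^4\phi|\bigr)\qquad\text{a.e.}
\end{equation}

\begin{lemma}\label{le:h}
There are nonnegative functions $h,h_0\in C^1(\Rn)$ such that
\begin{enumerate}[label=\alph*)]
\item $\cL h=\ell$ in $\Rn$, and $h=\frac{L}{2n}\rho^2+O(1+\rho)$;
\item $\cL h_0\leq\ell$ in $\Rn$, $h_0=0$ on $[0,1]^n$, and $h_0\geq c\rho^2$ outside a compact set.
\end{enumerate}
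\end{lemma}

\begin{proof}
Let $\zeta$ be a periodic solution of $\cL\zeta=\ell-L$. Since $\rho^2$ is a quadratic polynomial with $\cL^0\rho^2=2n$, \eqref{two-scale} shows that $h=\frac{L}{2n}\cT(\rho^2)+\zeta$ satisfies a). Adding a constant makes $h$ nonnegative.

Take a smooth $\eta\geq0$ that vanishes on $[0,1]^n$ and equals $1$ outside a compact set. By \eqref{product}, $\cL(\eta h)$ is bounded. Since $\ell\geq1/M$, a small positive multiple $h_0$ of $\eta h$ satisfies b).
\end{proof}

\subsection{The capacitary potential}
Let $P\in C(\Rn)\cap H^1_{\rm loc}(\Rn)$ be the solution of
\[
\cL P=0\text{ in }K^\compl,\qquad P=1\text{ on }K,\qquad P(x)\to0\text{ as }|x|\to\infty.
\]
Then $P\leq1$, and $\mu:=-\cL P$ is a positive measure on $\partial K$, whose total mass is the capacity $C_*\in(0,\infty)$; see \cite{LSW}. Comparison with multiples of $G(\cdot,0)$ gives
\begin{equation}\label{P-bounds}
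c(1+|x|)^{2-n}\leq P(x)\leq C(1+|x|)^{2-n}.
\end{equation}
Set $\kappa:=C_*/(n(n-2)|E_1|)$. The change of variables $x=Q^{1/2}y$, which turns $\cL^0$ into the Laplacian, shows that $-\cL^0(\kappa\rho^{2-n})=C_*\delta_0$.

The next lemma could be deduced from the asymptotics of $G$ in \cite{ZKOH}. We prove it directly.

\begin{lemma}\label{le:P}
We have $\rho(x)^{n-2}P(x)\to\kappa$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $P_r(x)=r^{n-2}P(rx)$, so that $0\leq P_r\leq C|x|^{2-n}$. By \ref{DGN}, every sequence $r\to\infty$ has a subsequence along which $P_r$ converges locally uniformly in $\Rn\setminus\{0\}$, and hence in $L^1_{\rm loc}(\Rn)$, to some $\bar P$.

Take $\phi\in C_c^\infty(\Rn)$ and put $\phi_r=\phi(\cdot/r)$. The error in \eqref{two-scale} for $\phi_r$ is $O(r^{-3})$. It is supported in a ball of radius $O(r)$, on which $P$ has integral $O(r^2)$. Therefore
\[
\int\cT\phi_r\,d\mu=-\int P\,\cL\cT\phi_r\,dx=-\int P_r\,\cL^0\phi\,dx+O(r^{-1}).
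\]
The left-hand side tends to $C_*\phi(0)$, so $-\cL^0\bar P=C_*\delta_0$. Thus $\bar P-\kappa\rho^{2-n}$ is $\cL^0$-harmonic in $\Rn$ and tends to zero at infinity, so it vanishes. Consequently $P_r\to\kappa$ uniformly on $\partial E_1$ as $r\to\infty$.
\end{proof}

To apply the maximum principle to the temperature, we use its time averages
\[
v_\tau(x,t):=\frac{u(x,t)-u(x,t-\tau)}{\tau},\qquad 0<\tau\leq1\leq t.
\]
They are continuous and nonnegative, equal to $1$ on $K$, and zero on $\{u=0\}$. By Theorem~\ref{th:wp}, $v_\tau\to v$ at every point as $\tau\to0$.

\begin{lemma}\label{le:v}
We have $(\partial_t-\cL)v_\tau\leq0$ in $K^\compl\times(1,\infty)$, with equality where $u(x,t-1)>0$. There is a constant $N\geq1$, independent of $\tau$, such that $f_0\leq NP$ and, for $t\geq1$, $v_\tau\leq NP$ and $v\leq NP$.
\end{lemma}

\begin{proof}
By \eqref{eq-u}, $(\partial_t-\cL)v_\tau=-\tau^{-1}\ell\,\one_{\Omega_t(u)\setminus\Omega_{t-\tau}(u)}$, which gives the first claim. The functions $f_0$ and $v_\tau(\cdot,1)$ are bounded and compactly supported, uniformly in $\tau$. By \eqref{P-bounds} they lie below $NP$ for some $N\geq1$. The maximum principle gives $v_\tau\leq NP$ for $t\geq1$, and we let $\tau\to0$.
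\end{proof}

\subsection{Limit problem}
Define $R(t)$, $\gamma(t)$ and $V$ by
\begin{equation}\label{V}
R(t)^n=\frac{n(n-2)\kappa}{L}\,t,\qquad \gamma(t)=\kappa R(t)^{2-n},\qquad V(x,t)=\bigl(\kappa\rho(x)^{2-n}-\gamma(t)\bigr)_+,
\end{equation}
with $V(\cdot,0)=0$. Then $\Omega_t(V)=E_{R(t)}$ and $\Gamma(V)=\{\rho(x)=R(t)\}$. Since $QD\rho\cdot D\rho=1$ and $R^{n-1}R'=(n-2)\kappa/L$, on the free boundary we have
\[
LV_t=(n-2)^2\kappa^2R^{2-2n}=q_{ij}D_iVD_jV.
\]
So $V$ is the self-similar solution of \eqref{HS}. In the variable $Q^{-1/2}x$ it is the radial point-source solution of \cite{QV,P}. We use only the formula \eqref{V}.

\section{Asymptotic shape of the support of the variational solution}\label{sec:shape}

In this section we locate the free boundary. Time enters only as a parameter.

\begin{theorem}\label{th:shape}
For every $\eps\in(0,1)$ and all sufficiently large $t$,
\begin{equation}\label{shape}
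E_{(1-\eps)R(t)}\subset\Omega_t(u)\subset E_{(1+\eps)R(t)}.
\end{equation}
\end{theorem}

\begin{proof}
The sets $\Omega_t(u)$ increase and $R(t\pm1)/R(t)\to1$, so it suffices to treat almost every large $t$. We may thus assume that \eqref{eq-u} and $0\leq u_t\leq NP$ hold a.e.\ in $K^\compl$ at time $t$, and that $\Omega_0\subset E_R$, where $R=R(t)$. We write $u$ for $u(\cdot,t)$. All terms $o(R^2)$ refer to $t\to\infty$ and are uniform in $x$.

\smallskip
\textit{\textbf{Step 1.} The barriers.} By \eqref{V},
\[
t\kappa\rho^{2-n}+\frac{L}{2n}\rho^2=R^2\psi(\rho/R),\qquad\psi(s):=\frac Ln\Bigl(\frac{s^{2-n}}{n-2}+\frac{s^2}{2}\Bigr).
\]
The function $\psi$ is strictly decreasing on $(0,1]$ and increasing on $[1,\infty)$. Define
\[
W:=tP+h-\psi(1)R^2(1-P).
\]
Lemmas~\ref{le:h} and~\ref{le:P} give
\begin{equation}\label{W1}
\cL W=\ell\text{ in }K^\compl,\qquad W=t+h\text{ on }K,\qquad W=o(R^2)\text{ on }\partial E_R.
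\end{equation}
By the same lemmas, for each $\theta\in(0,1)$ we have $W\geq R^2(\theta\psi(\rho/R)-\psi(1))$ outside a compact set that does not depend on $t$. On that compact set $W\geq ct-\psi(1)R^2\geq R^2$ for large $t$, because $R^2=o(t)$. Since $\theta$ can be taken arbitrarily close to $1$, there is $c_\eps>0$ such that, for large $t$,
\begin{equation}\label{W2}
W\geq-o(R^2)\text{ in }\Rn,\qquad W\geq c_\eps R^2\text{ in }E_{(1-\eps)R}.
\end{equation}

The terms $u_t$ and $f_0$ in \eqref{eq-u} will be absorbed by
\[
w(x):=N\int_{E_R}G(x,y)P(y)\,dy,\qquad-\cL w=NP\,\one_{E_R}.
\]
Since $n\geq3$, we have $P(y)\leq C|y|^{-1}$, and so $G(x,y)P(y)\leq C(|x-y|^{1-n}+|y|^{1-n})$. Hence $0\leq w\leq CR=o(R^2)$.

\smallskip
\textit{\textbf{Step 2.} The inner inclusion.} In $E_R\setminus K$,
\[
\cL(W-w-u)=(NP-u_t)+f_0+\ell\,\one_{\{u=0\}}\geq0.
\]
By \eqref{W1}, $W-w-u\leq o(R^2)$ on $\partial K$ and on $\partial E_R$. The maximum principle gives $u\geq W-o(R^2)$ in $E_R\setminus K$. By \eqref{W2}, and since $u=t$ on $K$, it follows that $u>0$ in $E_{(1-\eps)R}$ for large $t$.

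\smallskip
\textit{\textbf{Step 3.} The outer inclusion.} In the bounded open set $\Omega_t(u)\setminus K$,
\[
\cL(u-w-W)=u_t+(NP\,\one_{E_R}-f_0)\geq0.
\]
On $\partial K$ we have $u-w-W\leq0$. On $\partial\Omega_t(u)$ we have $u=0$, so $u-w-W\leq o(R^2)$ by \eqref{W2}. Hence $u\leq W+o(R^2)$ in $\Omega_t(u)\setminus K$, and \eqref{W1} yields
\begin{equation}\label{small}
u=o(R^2)\quad\text{on }\partial E_R.
\end{equation}

Suppose that $x_0\in\Omega_t(u)$ and $\rho(x_0)\geq(1+\eps)R$. Choose $z\in\mathbb{Z}^n$ with $x_0-z\in[0,1]^n$. In $\Omega_t(u)\setminus\overline{E_R}$ we have $f_0=0$, so by periodicity
\[
\cL u\geq\ell\geq\cL\bigl(h_0(\cdot-z)\bigr).
\]
On $\partial\Omega_t(u)$ we have $u=0\leq h_0(\cdot-z)$. For $x\in\partial E_R$ we have $\rho(x-z)\geq\eps R-C$. By \eqref{small}, therefore, $h_0(x-z)\geq c\eps^2R^2\geq u(x)$ once $t$ exceeds a threshold that does not depend on $x_0$. The maximum principle gives $u(x_0)\leq h_0(x_0-z)=0$, a contradiction.
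\end{proof}

\section{Convergence of the rescaled viscosity solutions and their free boundaries}\label{sec:conv}

We first approximate the temperature uniformly on the whole space. Theorem~\ref{th:main} then follows by rescaling.

\begin{theorem}\label{th:temp}
As $t\to\infty$,
\[
\sup_{x\in\Rn}\left|v(x,t)-\frac{(P(x)-\gamma(t))_+}{1-\gamma(t)}\right|=o(\gamma(t)).
\]
\end{theorem}

\begin{proof}
Fix $\eps\in(0,\frac12)$ and let $t$ be large. Put $\gamma=\gamma(t)$ and
\[
\Theta=\frac{P-\gamma}{1-\gamma},\qquad E^\pm=E_{(1\pm\eps)R(t)},\qquad t_0=(1-\eps)t.
\]
Then $\Theta\leq1$, $\Theta=1$ on $K$, and $\cL\Theta=0$ in $K^\compl$. By Lemma~\ref{le:P} and \eqref{P-bounds},
\begin{equation}\label{Theta}
\Theta\geq-\delta\text{ in }\overline{E^+},\qquad\Theta\leq\delta\text{ outside }E^-,\qquad\text{where }\delta:=C_1\eps\gamma
\end{equation}
and $C_1$ depends only on $n$. Since $R(t_0-1)/R(t)\to(1-\eps)^{1/n}>1-\eps$, Theorem~\ref{th:shape} gives
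\[
E^-\subset\Omega_{t_0-1}(u)\subset\Omega_t(u)\subset E^+.
\]
By Lemma~\ref{le:v}, during the time interval $[t_0,t]$ the function $v_\tau$ is therefore a subsolution of the linear equation in $E^+\setminus K$ that vanishes on $\partial E^+$, and it is a solution in $E^-\setminus K$.

Let $H=\max_{\overline{E^+}}h\leq Ct^{2/n}$. For $x\in\overline{E^+}$ and $t_0\leq s\leq t$ define
\[
b(x,s):=N\Bigl(2-\frac{h(x)}{H}\Bigr)\exp\Bigl(-\frac{s-t_0}{2MH}\Bigr).
\]
Since $\cL h\geq1/M$ and $1\leq2-h/H\leq2$, we have $b_s-\cL b\geq0$, $b\geq0$ and $b(\cdot,t_0)\geq N$. We claim that
\begin{align*}
v_\tau&\leq\Theta+\delta+b\quad\text{in }(E^+\setminus K)\times[t_0,t],\\
v_\tau&\geq\Theta-\delta-b\quad\text{in }(E^-\setminus K)\times[t_0,t].
\end{align*}
On $\partial K$ both inequalities hold because $v_\tau=\Theta=1$. On $\partial E^+$ and $\partial E^-$, respectively, they follow from \eqref{Theta}. At $s=t_0$ they follow from $0\leq v_\tau\leq N$ and $-\delta\leq\Theta\leq1$. The maximum principle proves the claim.

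Now take $s=t$ and let $\tau\to0$. We have $v\geq0$ everywhere, $v(\cdot,t)=0$ outside $E^+$, and $\Theta\leq\delta$ outside $E^-$. Hence, on all of $\Rn$,
\[
|v(\cdot,t)-\Theta_+|\leq\delta+\max_{\overline{E^+}}b(\cdot,t)\leq C_1\eps\gamma+2N\exp\bigl(-c\eps t^{1-\frac2n}\bigr).
\]
The last term is $o(\gamma)$, and $\eps$ is arbitrary.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:main}}
\begin{proof}
\textit{\textbf{Step 1.} Regular data.} Let $v$ be as in Theorem~\ref{th:wp}, and fix $r>0$. Choose $t_*>0$ with $2R(t_*)<r$. Since $R(\lambda t)=\lambda^{1/n}R(t)$, Theorem~\ref{th:shape} shows that $v^\lambda=V=0$ on $\{\rho\geq r\}\times[0,t_*]$ for large $\lambda$. On $\{\rho\geq r\}\times[t_*,\infty)$, Theorem~\ref{th:temp} and Lemma~\ref{le:P} give, uniformly,
\[
v^\lambda(x,t)=\frac{\bigl(\lambda^{\frac{n-2}{n}}P(\lambda^{\frac1n}x)-\gamma(t)\bigr)_+}{1-\gamma(\lambda t)}+o(1)\longrightarrow V(x,t).
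\]

Next, $\Omega_t(v)\subset\Omega_t(u)$ for $t>0$. On $E_{(1-\eps)R(t)}$, Lemma~\ref{le:P} gives $P\geq(1+\eps)\gamma(t)$ for large $t$, so $v(\cdot,t)>0$ there by Theorem~\ref{th:temp}. Combining this with \eqref{shape}, we find for each $\eps\in(0,1)$ a constant $C_\eps$ such that
\begin{equation}\label{shape-v}
E_{(1-\eps)R(t)-C_\eps}\subset\Omega_t(v)\subset E_{(1+\eps)R(t)+C_\eps}\qquad\text{for all }t\geq0.
\end{equation}
Here $C_\eps$ accounts for a bounded initial time interval, and $E_r=\emptyset$ for $r\leq0$.

\smallskip
\textit{\textbf{Step 2.} General data.} Let $v$ be any viscosity solution, with $v_0$ not necessarily regular, and let $0<\theta_-<1<\theta_+$. Choose a regular datum $v_0^-\leq1$ supported in the neighborhood $\{v_0>\theta_-\}$ of $K$. Choose a regular datum $v_0^+$ with $v_0^+\geq1$ on $\supp v_0$ and $v_0^+\geq\max v_0$ on the compact set $\{v_0\geq\theta_+\}$, which does not meet $K$.

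Let $v^\pm$ be the solutions from Theorem~\ref{th:wp} with data $v_0^\pm$ and with $\theta_\pm g$ in place of $g$. Then $\theta_\pm v^\pm$ solve \eqref{Stefan} with the original $g$ and the values $\theta_\pm$ on $K$. Theorem~\ref{th:comparison} gives
\[
\theta_-v^-\leq v\leq\theta_+v^+.
\]
Step~1 applies to $v^\pm$ with $L/\theta_\pm$ in place of $L$, that is, with the limit $V(x,\theta_\pm t)$ and the radius $\theta_\pm^{1/n}R(t)$. Letting $\theta_\pm\to1$, we conclude that $v^\lambda\to V$ locally uniformly in $(\Rn\setminus\{0\})\times[0,\infty)$ and that \eqref{shape-v} holds for $v$.

\smallskip
\textit{\textbf{Step 3.} The free boundaries.} Let $\delta>0$. Rescaling \eqref{shape-v} with a small $\eps$ shows that, for all large $\lambda$,
\[
E_{R(t)-\delta}\subset\Omega_t(v^\lambda)\subset E_{R(t)+\delta}\qquad\text{for }0\leq t\leq t_2+1.
\]
Since $R$ is continuous, every $(x,t)\in\Gamma(v^\lambda)$ with $t\leq t_2$ satisfies $|\rho(x)-R(t)|\leq\delta$. It thus lies within $C\delta$ of a point of $\Gamma(V)$ with the same $t$.

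Conversely, let $(y,t)\in\Gamma(V)$ with $t\leq t_2$. Since $0\in\Omega_t(v^\lambda)$ and this set is bounded, a ray from the origin through $y$ contains a point $x\in\partial\Omega_t(v^\lambda)$. Then $(x,t)\in\Gamma(v^\lambda)$, so $|\rho(x)-\rho(y)|\leq\delta$ and $|x-y|\leq C\delta$. The Hausdorff distance in Theorem~\ref{th:main} is therefore at most $C\delta$, where $C=\max_{\partial E_1}|x|$.
\end{proof}

\begin{remark}\label{rem:constant}
The limit $V$ determines $C_*$, and this constant is not a function of $Q$, $n$ and $K$ alone. To see this, let $a>0$ be smooth, periodic and nonconstant. All the matrices $a(y+\cdot)I$, $y\in\Rn$, have the same $Q$. The corresponding capacity of the closed ball of radius $r$ about $0$, divided by $r^{n-2}$, is the capacity of the unit ball for $a(y+r\,\cdot)I$. As $r\to0$ this tends to $a(y)$ times the Newtonian capacity of the unit ball. So for a small ball $K$, the constant $C_*$ varies with $y$.
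\end{remark}

\end{document}
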